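\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[small]{caption}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Reachability of Fair Allocations: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Envy-freeness up to one good (EF1) is a standard fairness criterion for indivisible goods.
Igarashi, Kamiyama, Suksompong, and Yuen proved that it is PSPACE-complete to decide whether one EF1 allocation can be turned into another by exchanges that preserve EF1.
We give a short proof of this theorem, which also shows that the hardness persists for binary utilities.
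The proof starts from Turing machines and relies on no earlier hardness result.
We also give short proofs of the same authors' positive results for two agents: under identical or binary utilities, preserving EF1 is always possible and costs no additional exchanges.
\end{abstract}

\section{Introduction}

Fair division asks how resources should be shared among agents who may value them differently.
For indivisible goods, a common requirement is \emph{envy-freeness up to one good (EF1)}: whenever an agent prefers another agent's bundle, deleting a suitable good from that bundle ends the preference \citep{LiptonMaMo04,Budish11}.
When an allocation is already in place and has to be changed gradually, one would like this requirement to hold at every stage.

\citet{IgarashiKaSu24} formalized this as a reachability problem, in which each step is an exchange of one good for another between two agents.
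Their main complexity result (their Theorem~4.5) is that deciding reachability is PSPACE-complete.
Its proof is the last link in a chain of reductions: it starts from the reconfiguration of perfect matchings, which \citet{BonamyBoHe19} proved hard using the nondeterministic constraint logic of \citet{HearnDe05}, whose hardness in turn comes from quantified Boolean formulas.
We know of no other proof of the theorem.
In later work, \citet{FrankSu26} established NP-hardness for every fixed number of agents, and \citet{ChandramouleeswaranNiRa25} proved PSPACE-completeness of a related restoration problem with non-additive utilities, again by way of perfect matchings.

Closest to our approach are two lines of work.
The first encodes a graph by creating, for each edge, an agent who values its two endpoints.
Such \emph{edge agents} appear in NP-hardness proofs of \citet{HosseiniSiVa20}, of \citet{PrakashIgVa24}, who give them empty bundles as we do, and of \citet{ChandramouleeswaranNiRa25}, who use them to force a bundle to be an independent set.
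An agent of this kind also occurs in a counterexample of \citet[Thm.~4.8]{IgarashiKaSu24}.
The second line concerns the reconfiguration of independent sets, which is known to be PSPACE-complete \citep{HearnDe05,ItoDeHa11,KaminskiMeMi12}.
In particular, \citet{Wrochna18} derived this from Turing machines, passing through two string rewriting systems and a problem on words.
From his proof we borrow the ideas of storing each symbol twice, of unlocking it by a marker that names a rule, and of representing each variable by a clique.
Like him, we use the classical observation that a deterministic machine may safely be allowed to run backwards \citep{LewisPa82}.

\subsection{Our Contributions}

Our main contribution is a simpler proof of the PSPACE-completeness theorem.
We work in the model of \citet{IgarashiKaSu24}, which is recalled in Section~\ref{sec:prelim}.
Sections~\ref{sec:two} and~\ref{sec:many} can be read independently.

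In Section~\ref{sec:two}, we reprove the positive results for two agents (their Theorems~3.3 and~3.4).
For identical utilities, we replace the original calculation by the observation that one of three exchanges must work.
For binary utilities, each agent simply hands over the good she values least among those she has to give up.
The latter argument applies whenever each agent uses at most two values.

In Section~\ref{sec:many}, we prove the PSPACE-completeness theorem.
The earlier reduction adds auxiliary goods whose values are tuned to block unwanted exchanges, and shows by induction along a path that these goods never move.
Ours needs neither auxiliary goods nor an induction: an allocation is EF1 exactly when the first agent holds an independent set.
As a by-product, we obtain hardness for binary utilities, which we have not seen stated before.
So that no difficulty is left inside a citation, we also prove the hardness of the independent set problem, using a single construction in which three moves simulate one step of a Turing machine.
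The only result that we use without proof is Savitch's theorem.
Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[t]
\centering
\small
\begin{tabular}{lll}
\toprule
 & \citet{IgarashiKaSu24} & this paper \\
\midrule
values of goods & $0,2,3$ & $0,1$ \\
goods & three kinds & one per vertex \\
correctness & induction along the path & description of all EF1 allocations \\
hardness assumed & perfect matching reconfiguration & none \\
\bottomrule
\end{tabular}
\caption{The two proofs of PSPACE-hardness.}
\label{tab:comparison}
\end{table}

\section{Preliminaries} \label{sec:prelim}

There are $n \ge 2$ agents and a set $M$ of $m \ge 1$ goods.
Agent~$i$ has a value $u_i(g) \ge 0$ for each good~$g$, and her utility for a bundle $S \subseteq M$ is $u_i(S) = \sum_{g \in S} u_i(g)$.
In computational statements, the values are rational numbers written in binary.
Utilities are \emph{identical} if all agents have the same function~$u$, and \emph{binary} if every value is $0$ or~$1$.

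An \emph{allocation} $\cA = (A_1, \dots, A_n)$ divides all of $M$ into disjoint bundles, some of which may be empty.
Its \emph{size vector} is $(|A_1|, \dots, |A_n|)$.
We call agent~$i$ \emph{content} in $\cA$ if every non-empty bundle $A_j$ contains a good $g$ with $u_i(A_i) \ge u_i(A_j \setminus \{g\})$.
The allocation is \emph{EF1} if all agents are content.

In an \emph{exchange}, two agents trade one good for one good, so the size vector does not change.
An \emph{instance} specifies the agents, the goods, the utilities, and a size vector, and only allocations with this size vector are considered.
Two allocations are \emph{adjacent} if they differ by one exchange.
An \emph{exchange path} is a sequence of allocations in which consecutive ones are adjacent, and the \emph{distance} between two allocations is the least number of exchanges on such a path between them.
An \emph{EF1 exchange path} visits only EF1 allocations.
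It is \emph{optimal} if its number of exchanges equals the distance between its ends.

\section{Two Agents} \label{sec:two}

Throughout this section, let $n = 2$.
Fix distinct EF1 allocations $\cA$ and $\cB$, and let $X = A_1 \setminus B_1$ and $Y = A_2 \setminus B_2$.
The distance between $\cA$ and $\cB$ is $t = |X| = |Y| \ge 1$.
For $x \in X$ and $y \in Y$, let $\cA^{xy}$ be obtained from $\cA$ by exchanging $x$ and~$y$; its distance from $\cB$ is $t-1$.
To prove either theorem below, it suffices to show that some $\cA^{xy}$ is EF1.
Indeed, we can then find one by testing the $t^2$ candidates, and repeating this step produces an optimal EF1 exchange path in polynomial time.

We first consider each agent on her own.

\begin{lemma} \label{lem:content}
The following statements hold for agent~$1$ and, with the roles of $X$ and $Y$ interchanged, for agent~$2$.
\begin{enumerate}
\item[(a)] If $x \in X$ and $y \in Y$ satisfy $u_1(x) \le u_1(y)$, then agent~$1$ is content in $\cA^{xy}$.
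\item[(b)] If $u_1(x) \ge u_1(y)$ for all $x \in X$ and $y \in Y$, then agent~$1$ is content in every $\cA^{xy}$.
\end{enumerate}
In particular, each agent is content in at least one $\cA^{xy}$.
\end{lemma}

\begin{proof}
A content agent stays content when she trades a good for one that she values at least as much.
To see this, let her disregard the same good in the other bundle as before or, if she has just received that good, the one she gave away.
This proves~(a).
For~(b), start from $\cB$ and let agent~$1$ trade the goods of $Y \setminus \{y\}$, one at a time, for those of $X \setminus \{x\}$.
She stays content, and the result is $\cA^{xy}$.
Finally, if (a) applies to no pair, then (b) applies.
\end{proof}

For identical utilities, we combine the lemma with the fact that a single exchange cannot move an EF1 violation from one agent to the other.
A version of this fact was used by \citet[Sec.~3.1]{YuenIgKa25}.

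\begin{theorem} \label{thm:identical}
For two agents with identical utilities, any two EF1 allocations are joined by an optimal EF1 exchange path, which can be found in polynomial time.
\end{theorem}

\begin{proof}
We claim that if $\cC$ and $\cD$ are equal or adjacent, then agent~$1$ is content in $\cC$ or agent~$2$ is content in~$\cD$.
All but at most one of the goods of $C_2$ lie in $D_2$, so if agent~$1$ is not content in $\cC$, then $u(C_1) < u(D_2)$.
Symmetrically, if agent~$2$ is not content in $\cD$, then $u(D_2) < u(C_1)$.
The claim follows.

By Lemma~\ref{lem:content}, agent~$1$ is content in some $\cA^{xy}$ and agent~$2$ in some $\cA^{x'y'}$.
If neither allocation is EF1, then agent~$2$ is not content in the first, and agent~$1$ is not content in the second.
Since $\cA^{xy'}$ is equal or adjacent to each of them, the claim shows that both agents are content in $\cA^{xy'}$.
\end{proof}

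Next, we treat a class that contains the binary utilities.

\begin{theorem} \label{thm:twovalues}
For two agents, each of whom assigns at most two distinct values to the goods, any two EF1 allocations are joined by an optimal EF1 exchange path, which can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $x^*$ minimize $u_1$ over $X$, and let $y^*$ minimize $u_2$ over~$Y$.
Either $u_1(x^*) \le u_1(y)$ for all $y \in Y$, or $x^*$, and hence every good in $X$, has the higher of agent~$1$'s two values.
By part (a) or (b) of Lemma~\ref{lem:content}, respectively, agent~$1$ is content in $\cA^{x^*y}$ for all $y \in Y$.
Likewise, agent~$2$ is content in $\cA^{xy^*}$ for all $x \in X$.
Hence $\cA^{x^*y^*}$ is EF1.
\end{proof}

The number of values cannot be increased, since each agent uses only three in the disconnected instance of \citet[Thm.~3.1]{IgarashiKaSu24}.

\section{Three or More Agents} \label{sec:many}

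We now let the number of agents be part of the input.
A \emph{jump} turns an independent set of a graph into another independent set by replacing one of its vertices with a vertex outside it.
In \textsc{Token Jumping}, we are given a graph $(V,E)$ and independent sets $I$ and $J$ of equal size, and must decide whether some sequence of jumps leads from $I$ to~$J$.
We prove the following known fact from scratch in Section~\ref{sec:jumping}.

\begin{lemma} \label{lem:jumping}
\textsc{Token Jumping} is PSPACE-hard.
\end{lemma}

\subsection{General and Binary Utilities}

\begin{theorem} \label{thm:main}
It is PSPACE-complete to decide whether two given EF1 allocations are joined by an EF1 exchange path.
This remains true for binary utilities.
\end{theorem}

\begin{proof}
For arbitrary utilities, we can guess a path of at most $n^m$ exchanges step by step, storing only a counter and the current allocation, and testing EF1 each time.
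Since $\text{NPSPACE} = \text{PSPACE}$ \citep{Savitch70}, the problem is in PSPACE.

For hardness, take an instance $(V,E,I,J)$ of \textsc{Token Jumping}.
We may assume that $E \ne \emptyset$, as the answer is otherwise yes.
The goods are the vertices, and the agents are as follows.
\begin{itemize}
\item Agent~$1$ holds $|I|$ goods, and $|V|-|I|$ \emph{storage agents} hold one good each.
These agents value every good at~$0$.
\item For each edge, an \emph{edge agent} holds no goods.
She values the two endpoints of her edge at~$1$ and all other goods at~$0$.
\end{itemize}
Agent~$1$ and the storage agents are always content.
An edge agent is content exactly when no bundle contains both endpoints of her edge, and only agent~$1$ can hold two goods.
Therefore,
\[
\text{an allocation is EF1} \iff \text{agent~$1$ holds an independent set.}
\]
Choose any allocations $\cA$ and $\cB$ with these bundle sizes such that $A_1 = I$ and $B_1 = J$.
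Both are EF1, and the construction takes polynomial time.

Each exchange on an EF1 exchange path either leaves agent~$1$'s bundle unchanged or performs a jump on it, so such a path from $\cA$ to $\cB$ yields jumps from $I$ to~$J$.
Conversely, given jumps from $I$ to $J$, agent~$1$ can perform each of them by an exchange with the storage agent who holds the required vertex.
Once she holds $J$, the storage agents exchange goods among themselves to reach~$\cB$.
All allocations along the way are EF1.
The theorem now follows from Lemma~\ref{lem:jumping}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:jumping}} \label{sec:jumping}

The idea is to accompany each component of a machine's configuration by a guard, which either fixes that component or lets it change according to one rule of the machine.

\begin{proof}
Fix a language in PSPACE and a deterministic one-tape Turing machine deciding it.
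On a given input, the machine uses only cells $1, \dots, p$, where $p$ is polynomial in the input length.
Let $F_0$ be the set of pairs (state, head position), and for $1 \le j \le p$, let $F_j$ be the set of pairs ($j$, tape symbol).
We call the elements of these disjoint sets \emph{facts}; a configuration consists of one fact from each~$F_j$.
A configuration has no successor if the machine halts there or would leave the $p$ cells.
Let $C_{\mathrm{init}}$ be the initial configuration.

We make two assumptions without loss of generality.
First, the machine accepts by erasing its tape and halting on cell~$1$, in a fixed configuration $C_{\mathrm{acc}}$.
Second, each step changes exactly one fact.
To arrange this, execute each instruction ``write $b$, move, and enter state $q$'' by first entering a new state, without writing or moving.
In the new state, the machine only writes $b$ if it scans a different symbol, and it moves and enters $q$ if it scans~$b$.

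A step now reads two facts, the one in $F_0$ and the one for the scanned cell, and changes one of them.
Thus the machine is described by $O(p)$ \emph{rules} $(f,f',h)$, each meaning ``in a configuration containing $f$ and $h$, replace $f$ by~$f'$''.
Here $f$ and $f'$ are distinct facts from the same $F_j$, and $h \notin F_j$.

\medskip\noindent
\textbf{The graph.}
For $0 \le j \le p$, define a set of \emph{guards}, each of which is a set of facts:
\[
G_j = \bigl\{ \{f\} \mid f \in F_j \bigr\} \;\cup\; \bigl\{ \{f,f',h\} \mid (f,f',h) \text{ is a rule with } f \in F_j \bigr\}.
\]
The vertices are the facts and the guards.
Make each of the $2p+2$ disjoint sets $F_j$ and $G_j$ a clique.
In addition, whenever a guard $S$ intersects a set $F_k$, join $S$ to all facts in $F_k \setminus S$.
An independent set of size $2p+2$ is then precisely a configuration $C$ together with one guard from each $G_j$, such that
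\begin{equation} \label{eq:guard}
\text{for every $k$, each chosen guard that intersects $F_k$ contains the fact of $C$ in $F_k$.}
\end{equation}
For example, $I(C) = C \cup \{\{f\} \mid f \in C\}$ is such a set.
The graph and the sets $I(C_{\mathrm{init}})$ and $I(C_{\mathrm{acc}})$ can be computed in polynomial time.
We show that jumps lead from the first set to the second if and only if the machine accepts.

\medskip\noindent
\textbf{From steps to jumps.}
If the rule $(f,f',h)$ turns $C$ into $C'$, then the three replacements
\[
\{f\} \to \{f,f',h\}, \qquad f \to f', \qquad \{f,f',h\} \to \{f'\}
\]
preserve \eqref{eq:guard} and turn $I(C)$ into $I(C')$.
Hence an accepting run yields the required jumps.

\medskip\noindent
\textbf{From jumps to steps.}
Since our independent sets contain one vertex from each of the $2p+2$ cliques, every jump stays within one of these cliques.
A jump within some $G_j$ does not change the configuration.
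During a jump within $F_j$, the guard chosen from $G_j$ stays in place.
It intersects $F_j$, so by \eqref{eq:guard} it contains both the old and the new fact.
It is therefore the guard of a rule $(f,f',h)$, and the jump is between $f$ and~$f'$.
Applying \eqref{eq:guard} to the set $F_k$ containing $h$ shows that $h$ belongs to the configuration.
The jump is thus a step of the machine, taken forwards or backwards.

The machine is deterministic and $C_{\mathrm{acc}}$ has no successor.
Consequently, a step in either direction does not affect whether the run from the current configuration reaches $C_{\mathrm{acc}}$.
If jumps lead from $I(C_{\mathrm{init}})$ to $I(C_{\mathrm{acc}})$, then this property holds at the end, so it holds at the start, and the machine accepts.
\end{proof}

\section{Conclusion and Future Work}

We have derived the PSPACE-completeness of EF1 reachability from two observations: EF1 can express that a bundle is an independent set, and jumps between independent sets can simulate a Turing machine directly.
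For two agents, the positive results follow from the fact that a weakly improving exchange keeps an agent content.

Our hard instances have binary utilities but very unequal bundle sizes, whereas those of \citet{IgarashiKaSu24} use three values and bundles of sizes two and four.
It would be interesting to find an equally short reduction in which all bundles have the same size.
One may also ask whether the NP-hardness that \citet{FrankSu26} obtained for a fixed number of agents can be strengthened to PSPACE-hardness.
Our reduction uses one agent per edge and does not settle this question.

\end{document}
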